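\documentclass[11pt]{article}
\usepackage{amsthm, amsmath}
\usepackage{fullpage}
\usepackage{tikz}
\def\floor#1{\left\lfloor#1\right\rfloor}
\def\ceil#1{\left\lceil#1\right\rceil}
\def\mad{{\rm{mad}}}
\def\lc{{\rm{lc}}}
\def\lcl{{\rm{lc_{\ell}}}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}
\title{A Short Proof of Three Bounds on Linear Choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cranston and Yu proved three bounds on the linear list chromatic number $\lcl(G)$ of a sparse graph $G$ with maximum degree $\Delta$:
(1) it is at most $\ceil{\Delta/2}+4$ when $G$ is planar with girth at least 5;
(2) it is at most $\ceil{\Delta/2}+2$ when $\mad(G)<3$ and $\Delta\ge 9$;
(3) it equals $\ceil{\Delta/2}+1$ when $\mad(G)<12/5$ and $\Delta\ge3$.
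We give a short, self-contained proof of all three. One count of forbidden colors, together with its case of equality, does all the coloring needed for (1) and (2). For (3) we add one greedy coloring along a path.
\end{abstract}

\section{Introduction}

Linear colorings descend from two older notions. A proper coloring is {\it acyclic} (Gr\"unbaum~\cite{G}, 1973) if no cycle is 2-colored. It is {\it 3-frugal} (Hind, Molloy, and Reed~\cite{HMR}, 1997) if no vertex has three neighbors of the same color. Yuster~\cite{Y} called a coloring {\it linear} if it has both properties; equivalently, any two color classes induce a disjoint union of paths. The least number of colors in a linear coloring of $G$ is $\lc(G)$. The list version, $\lcl(G)$, is the least $k$ such that $G$ has a linear coloring from every assignment of lists of size $k$ to its vertices.

The neighbors of a vertex of degree $\Delta(G)\ge1$ use at least $\ceil{\Delta(G)/2}$ colors, and the vertex itself needs another. Hence
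\begin{equation}\label{lower}
\lcl(G)\ge\lc(G)\ge\ceil{\Delta(G)/2}+1 .
\end{equation}
Sparse graphs come close to this bound. Write $\mad(G)$ for the largest average degree of a subgraph of $G$, and $g(G)$ for the girth of $G$. The first two theorems below are due to Esperet, Montassier, and Raspaud, and to Raspaud and Wang. We quote them only for context.

\begin{theoremA}[\cite{EMR}]
The difference $\lcl(G)-\ceil{\Delta(G)/2}$ is at most $3$ if $\mad(G)<8/3$, at most $2$ if $\mad(G)<5/2$, and exactly $1$ if $\mad(G)<16/7$ and $\Delta(G)\ge3$.
\end{theoremA}

\begin{theoremB}[\cite{RW}]
For planar $G$, the difference $\lc(G)-\ceil{\Delta(G)/2}$ is at most $14$ if $g(G)\ge5$, at most $4$ if $g(G)\ge6$, and exactly $1$ if $g(G)\ge13$ and $\Delta(G)\ge3$.
\end{theoremB}

Cranston and Yu improved on both, and theirs is the theorem that we reprove.

\begin{theorem}[\cite{CY}]\label{main}
For every graph $G$ the following hold.\\
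(1)~$\lcl(G)\le\ceil{\Delta(G)/2}+4$ whenever $G$ is planar and $g(G)\ge5$.\\
(2)~$\lcl(G)\le\ceil{\Delta(G)/2}+2$ whenever $\mad(G)<3$ and $\Delta(G)\ge9$.\\
(3)~$\lcl(G)=\ceil{\Delta(G)/2}+1$ whenever $\mad(G)<12/5$ and $\Delta(G)\ge3$.
\end{theorem}

The proof in~\cite{CY} uses eleven reducible configurations, and it extends a coloring to each of them separately. We use four, called (RC1)--(RC4). The first three are conditions on a single quantity, the sum of $\ceil{d(x)/2}$ over the neighbors $x$ of a vertex. They are reducible by one counting lemma, and they suffice for parts (1) and (2). The fourth is a path of arbitrary length. Its three shortest instances cover the three hard configurations used in~\cite{CY} for part (3), and one argument handles every length.

We keep the framework of~\cite{CY}: a minimal counterexample, a fixed bound $M$ on the degrees, and discharging. Lemma~\ref{count} extends their count of the colors forbidden at a vertex of degree 2; counts of this kind also appear in~\cite{EMR,ZLW}. The reduction of (RC3) generalizes their treatment of a 5-face. Lemma~\ref{planar} is essentially their structural lemma for girth 5, proved here by Lebesgue's averaging over faces~\cite{L}, and the first discharging rule in Section~\ref{sec4} is adapted from one of theirs. Deleting an edge and uncoloring its ends is a standard device in coloring squares of graphs. Liu and Yu~\cite{LY} also color along paths of vertices of degree 3, for subcubic graphs with lists of size four. None of these results is assumed below.

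Section~\ref{sec2} contains the counting lemma, and Sections~\ref{sec3}--\ref{sec5} treat the three parts of Theorem~\ref{main} in order. Graphs are finite and simple. We say {\it $j$-vertex}, {\it $j^+$-vertex}, and {\it $j^-$-vertex} when the degree is exactly, at least, and at most $j$, and we use {\it $j$-neighbor} and its variants in the same way. Throughout, $M$ is an upper bound on $\Delta(G)$, and
\[
m=\ceil{M/2},\qquad h(v)=\ceil{d(v)/2},\qquad W(v)=\sum_{x\in N(v)}h(x).
\]
Thus $h(v)\le m$ for every vertex $v$.

\section{$W(v)<k$ implies that $v$ can be colored}
\label{sec2}

Fix a list $L(v)$ of $k$ colors for each vertex $v$ of $G$. A {\it partial linear coloring} $c$ is a proper coloring of some of the vertices from their lists such that no cycle is 2-colored and no vertex, {\it colored or not}, has three neighbors of the same color. Uncoloring vertices preserves these properties. A vertex is {\it rainbow} if its colored neighbors have distinct colors. In particular, a 2-vertex with an uncolored neighbor is rainbow.

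\begin{observation}\label{obs}
A partial linear coloring can be extended by giving an uncolored vertex $v$ the color $\alpha\in L(v)$, unless
\begin{enumerate}
\item[(a)] $\alpha$ appears on $N(v)$, or
\item[(b)] $\alpha$ appears twice on $N(x)$ for some neighbor $x$ of $v$, or
\item[(c)] $\alpha$ appears on both $N(x)$ and $N(y)$ for two neighbors $x,y$ of $v$ that have the same color.
\end{enumerate}
So if $v$ and all its neighbors are rainbow, then only (a) can occur.
\end{observation}

Indeed, a monochromatic edge would give (a), three neighbors of the same color would give (b), and a 2-colored cycle through $v$ would give (c).

\begin{lemma}\label{count}
Suppose that $W(v)\le k$ and that a partial linear coloring cannot be extended to the uncolored vertex $v$. Then $W(v)=k$ and every neighbor of $v$ is colored. Moreover,
\begin{enumerate}
\item[(i)] no neighbor of $v$ of odd degree has the same color as another neighbor of $v$, and
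\item[(ii)] no 3-neighbor of $v$ is rainbow.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $N(v)$ into groups: two neighbors of the same color form one group, and every other neighbor is a group by itself. For a group $X$, write down the colors on $N(x)-v$ for each $x\in X$, keeping repetitions. Say that $X$ {\it blocks} its own color (if it has one) and every color written at least twice. By Observation~\ref{obs}, each of the $k$ colors in $L(v)$ is blocked by some group. The number of colors blocked by $X$ is at most
\[
\begin{array}{ll}
\floor{\frac{d(x)-1}2}=h(x)-1 & \mbox{if $X=\{x\}$ and $x$ is uncolored,}\\[6pt]
1+\floor{\frac{d(x)-1}2}=h(x) & \mbox{if $X=\{x\}$ and $x$ is colored,}\\[6pt]
1+\floor{\frac{d(x)+d(y)-2}2}\le h(x)+h(y)\quad & \mbox{if $X=\{x,y\}$.}
\end{array}
\]
Summing over the groups gives $k\le W(v)$. Hence $W(v)=k$, and each group $X$ blocks exactly $\sum_{x\in X}h(x)$ colors. This rules out the first line. The inequality in the third line is strict when $d(x)$ or $d(y)$ is odd, which proves (i). A 3-neighbor is therefore a group by itself and blocks two colors, which proves (ii).
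\end{proof}

Call $G$ {\it $k$-minimal} if $\lcl(G)>k$ but $\lcl(H)\le k$ for every proper subgraph $H$. Every graph with $\lcl(G)>k$ has a $k$-minimal subgraph. When $G$ is $k$-minimal, we always take $L$ to be an assignment of lists of size $k$ from which $G$ has no linear coloring.

\begin{lemma}\label{reduce}
A $k$-minimal graph contains none of the following configurations:
\begin{enumerate}
\item[(RC1)] a $2^-$-vertex $v$ with $W(v)<k$,
\item[(RC2)] an edge $uv$ with $W(u)\le k$ and $W(v)<k$,
\item[(RC3)] an edge $uv$ with $W(u)\le k$ and $W(v)\le k$, where $v$ is a 3-vertex that has a neighbor of odd degree other than $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (RC1), a linear coloring of $G-v$ is a partial linear coloring of $G$, since $d(v)\le2$. Lemma~\ref{count} extends it to $v$, a contradiction.

For (RC2) and (RC3), take a linear coloring of $G-uv$ and uncolor $u$ and $v$. The result is a partial linear coloring $c$ of $G$. Since $u$ has an uncolored neighbor, Lemma~\ref{count} lets us color $u$. We cannot then color $v$, so $W(v)=k$, which excludes (RC2). In (RC3) we also learn from (i) that the two neighbors of $v$ other than $u$ have distinct colors. Now return to $c$ and color $v$ first, again by Lemma~\ref{count}. Then $v$ is a rainbow 3-neighbor of $u$, so by (ii) we can color $u$, a contradiction.
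\end{proof}

We will always have $k>m$. Since a $1^-$-vertex $v$ has $W(v)\le m$, a graph without (RC1) then has minimum degree at least 2.

\section{Planarity and girth at least 5 imply $\lcl(G)\le\ceil{\frac{\Delta(G)}2}+4$}
\label{sec3}

\begin{lemma}\label{planar}
Let $k=m+4$. Every planar graph $G$ with $g(G)\ge5$ and $\Delta(G)\le M$ contains (RC1) or (RC3).
\end{lemma}

\begin{proof}
Suppose that $G$ contains neither. We may assume that $G$ is connected and drawn in the plane. By (RC1), $\delta(G)\ge2$ and each neighbor $x$ of a 2-vertex has $h(x)\ge4$, so $d(x)\ge7$. Also, $G$ has no path $xuvy$ of four 3-vertices, since then $W(u),W(v)\le 2+2+m$ and $uv$ would be (RC3).

Put charge $\frac12-\frac1{d(v)}$ on each of the $d(v)$ face corners at each vertex $v$. This charge is $0$ at a 2-vertex, $\frac16$ at a 3-vertex, at least $\frac14$ at a $4^+$-vertex, and at least $\frac13$ at a $6^+$-vertex. By Euler's formula the total is $|E|-|V|=|F|-2$, so the corners of some face $f$ have total charge less than 1.

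Any two consecutive corners carry at least $\frac13$ together. So $f$ has length less than 6, and it is therefore bounded by a 5-cycle. If this cycle has a 2-vertex, then the two corners next to it carry at least $\frac23$ and the remaining two carry at least $\frac13$. Otherwise the cycle has at most three 3-vertices and at least two $4^+$-vertices, so it carries at least $\frac36+\frac24$. In both cases $f$ has charge at least 1, a contradiction.
\end{proof}

Taking $M=\Delta(G)$ in the next theorem gives Theorem~\ref{main}(1).

\begin{theorem}\label{thm1}
Every planar graph $G$ with $g(G)\ge5$ and $\Delta(G)\le M$ has $\lcl(G)\le\ceil{\frac M2}+4$.
\end{theorem}

\begin{proof}
Otherwise $G$ has an $(m+4)$-minimal subgraph. This subgraph inherits the hypotheses, which is impossible by Lemmas~\ref{reduce} and~\ref{planar}.
\end{proof}

\section{$\mad(G)<3$ and $\Delta(G)\ge9$ imply $\lcl(G)\le\ceil{\frac{\Delta(G)}2}+2$}
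\label{sec4}

\begin{lemma}\label{mad3}
Let $M\ge9$ and $k=m+2$. Every graph $G$ with $\mad(G)<3$ and $\Delta(G)\le M$ contains (RC1), (RC2), or (RC3).
\end{lemma}

\begin{proof}
Suppose that $G$ contains none of them, so $\delta(G)\ge2$. Let $u$ be a 2-vertex with neighbors $v$ and $w$, where $d(v)\le d(w)$. By (RC1) we have $h(v)+h(w)\ge m+2\ge7$. Hence $d(v)\ge3$ and $d(w)\ge7$, and
\begin{equation}\label{tight}
\mbox{if $d(v)\le4$, then $h(w)=m$, so $d(w)\ge9$ and $W(u)=k$.}
\end{equation}

Give each vertex $v$ charge $d(v)-3$. The total is negative. Apply two rules.
\begin{enumerate}
\item[(R1)] A $6^+$-vertex divides its charge equally among its neighbors.
\item[(R2)] A $5^-$-vertex gives $\frac13$ to each 2-neighbor that has a $9^+$-neighbor, and $\frac12$ to each other 2-neighbor.
\end{enumerate}
Each share in (R1) is at least $\frac12$, and it is at least $\frac23$ when it comes from a $9^+$-vertex. So a 2-vertex, which gives nothing, receives at least $\frac12+\frac12$ or $\frac23+\frac13$. To reach a contradiction, it remains to check that a vertex $v$ of degree 3, 4, or 5 with a 2-neighbor ends with nonnegative charge.

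Let $d(v)=5$. If $v$ has at most four 2-neighbors, then it gives at most 2. Otherwise $W(v)=5<k$, so by (RC2) every neighbor $u$ of $v$ has $W(u)>k\ge7$. Since $h(v)=3$, the other neighbor of $u$ is a $9^+$-vertex. Thus $v$ gives only $\frac53$.

Let $d(v)\le4$. By~(\ref{tight}), each 2-neighbor $u$ of $v$ receives $\frac13$ from $v$ and has $W(u)=k$. By (RC2) we get $W(v)\ge k\ge7$, so some neighbor of $v$ is not a 2-vertex. A 4-vertex therefore gives at most 1. If $v$ is a 3-vertex with two 2-neighbors, then its third neighbor $x$ has $h(x)\ge5$ and sends $v$ at least $\frac23$. If $v$ is a 3-vertex with just one 2-neighbor, then it receives at least $\frac12$ from a $6^+$-neighbor; for otherwise $W(v)\ge7$ forces its other neighbors to be 5-vertices, so $W(v)=7\le k$ and we have (RC3).
\end{proof}

Taking $M=\Delta(G)$ in the next theorem gives Theorem~\ref{main}(2).

\begin{theorem}\label{thm2}
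For $M\ge9$, every graph $G$ with $\mad(G)<3$ and $\Delta(G)\le M$ has $\lcl(G)\le\ceil{\frac M2}+2$.
\end{theorem}

\begin{proof}
Otherwise $G$ has an $(m+2)$-minimal subgraph, which is impossible by Lemmas~\ref{reduce} and~\ref{mad3}.
\end{proof}

By Euler's formula, a planar graph of girth at least $g$ has $\mad(G)<2g/(g-2)$. So we recover the following.

\begin{cor}[\cite{CY}]
Planar graphs with $g(G)\ge6$ and $\Delta(G)\ge9$ satisfy $\lcl(G)\le\ceil{\frac{\Delta(G)}2}+2$.
\end{cor}

\section{$\mad(G)<\frac{12}5$ and $\Delta(G)\ge3$ imply $\lcl(G)=\ceil{\frac{\Delta(G)}2}+1$}
\label{sec5}

Call a 2-vertex {\it paired} if it has a 2-neighbor. Our last configuration is shown in Figure~\ref{fig}.

\begin{lemma}\label{mad125}
Let $M\ge3$ and $k=m+1$. Every graph $G$ with $\mad(G)<\frac{12}5$ and $\Delta(G)\le M$ contains (RC1) or the following configuration:
\begin{enumerate}
\item[(RC4)] a path $v_0v_1\dots v_{r+1}$ with $r\ge1$, where $v_0$ and $v_{r+1}$ are 2-vertices, $v_{r+1}$ has no $4^+$-neighbor, and each of $v_1,\dots,v_r$ is a 3-vertex whose third neighbor is paired. We write $u_i$ for this third neighbor of $v_i$, so $N(v_i)=\{v_{i-1},v_{i+1},u_i\}$.
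\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill=black,minimum size=6pt,inner sep=0pt},scale=.9]
\draw (-.7,0) -- (3.6,0);
\draw[dotted,thick] (3.6,0) -- (4.9,0);
\draw (4.9,0) -- (8.5,0);
\draw (8.5,0) -- (9.1,.4);
\draw[dashed] (8.5,0) -- (9.1,-.4);
\node[dot,label=below:$v_0$] at (0,0) {};
\foreach \x/\i in {1.5/1,3/2,5.5/r} {
  \draw (\x,0) -- (\x,2.1);
  \node[dot,label=below:$v_{\i}$] at (\x,0) {};
  \node[dot,label=right:$u_{\i}$] at (\x,.8) {};
  \node[dot,label=right:$u_{\i}'$] at (\x,1.6) {};
}
\node[dot,label=below:$v_{r+1}$] at (7,0) {};
\node[dot,label=below:$z$] at (8.5,0) {};
\end{tikzpicture}
\end{center}
\caption{Configuration (RC4). The vertices $u_i'$ and $z$ may coincide with other vertices shown.}
\label{fig}
\end{figure}

\begin{proof}
Suppose that $G$ contains neither. Then $\delta(G)\ge2$, and since $k\ge3$, no 2-vertex has two 2-neighbors. Call a 3-vertex {\it special} if it has a paired neighbor. Give each vertex $v$ charge $5d(v)-12$. This is $-2$ for a 2-vertex, $3$ for a 3-vertex, and at least $2d(v)$ for a $4^+$-vertex, and the total is negative. Apply two rules, in order.
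\begin{enumerate}
\item[(R1)] A $4^+$-vertex gives 2 to each neighbor, and a nonspecial 3-vertex gives 1 to each neighbor.
\item[(R2)] A 2-vertex whose charge is still negative takes what it lacks from one special neighbor.
\end{enumerate}
Rule (R2) can be carried out, because a 2-vertex with no special neighbor has either a $4^+$-neighbor or two nonspecial 3-neighbors. So every nonspecial vertex ends with nonnegative charge. We reach a contradiction by showing that each component $K$ of the subgraph induced by the special vertices ends with nonnegative total charge.

Let $K$ have $r$ vertices, and fix one paired neighbor of each. These neighbors take at most $2r$ of the initial charge $3r$, leaving at least $r$. Since $\Delta(K)\le2$, the component $K$ is a cycle or a path. A cycle pays nothing more. If $K$ is a path $v_1\dots v_r$, then exactly two further edges leave $K$, say $v_1v_0$ and $v_rv_{r+1}$, and neither $v_0$ nor $v_{r+1}$ is special. If one of these two is a $3^+$-vertex, then it gives $K$ at least 1, while the other takes at most 2. If they are the same 2-vertex, then $r\ge2$ and this vertex takes at most 2. Otherwise they are distinct 2-vertices. Since $G$ has no (RC4), each of them has a $4^+$-neighbor and so takes nothing.
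\end{proof}

Taking $M=\Delta(G)$ in the next theorem and using~(\ref{lower}) gives Theorem~\ref{main}(3).

\begin{theorem}\label{thm3}
For $M\ge3$, every graph $G$ with $\mad(G)<\frac{12}5$ and $\Delta(G)\le M$ has $\lcl(G)\le\ceil{\frac M2}+1$.
\end{theorem}

\begin{proof}
Otherwise we may assume that $G$ is $k$-minimal, where $k=m+1\ge3$. By Lemmas~\ref{reduce} and~\ref{mad125}, $G$ contains (RC4). A paired vertex has at most one 3-neighbor, so $u_1,\dots,u_r$ are distinct and lie off the path. Let $u_i'$ be the 2-neighbor of $u_i$. Each step below asks us to avoid at most two colors, which is possible since $k\ge3$. (If a vertex whose color we must avoid is uncolored, then there is nothing to avoid.)

Take a linear coloring $c$ of $G-u_r$, and uncolor the $u_i$ and $v_i$ with $1\le i\le r$. Since $d(u_r)=2$, this is a partial linear coloring of $G$. For $i=1,\dots,r-1$ in turn,
\begin{center}
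color $u_i$ avoiding $c(v_{i-1})$ and $c(u_i')$, and then color $v_i$ avoiding $c(v_{i-1})$ and $c(u_i)$.
\end{center}
The choice of $c(u_i)$ keeps $v_i$ rainbow until $v_{i+1}$ is colored, and the 2-vertex $v_0$ is rainbow until $v_1$ is colored. Every other vertex that is being colored, or is adjacent to the one being colored, has at most one colored neighbor at that time. So each step is valid by Observation~\ref{obs}.

Write $u=u_r$, $v=v_r$, $x=v_{r+1}$, and $y=v_{r-1}$. Now only $u$ and $v$ are uncolored, and $y$ is rainbow. Let $z$ be the neighbor of $x$ other than $v$, so $d(z)\le3$. In each of three cases we finish the coloring, which is a contradiction.
\medskip

{\bf Case 1: $c(x)\ne c(y)$.} The vertex $v$ and its neighbors are rainbow, so we can color $v$ avoiding $c(x)$ and $c(y)$. Now $W(u)=3\le k$ and $u$ has the rainbow 3-neighbor $v$, so Lemma~\ref{count}(ii) lets us color $u$.
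\medskip

{\bf Case 2: $c(x)=c(y)$, and no color appears twice on $N(z)-x$.} Uncolor $x$. Now $x$, $v$, and $z$ are rainbow, so we can recolor $x$ avoiding $c(y)$ and $c(z)$. Since $x$ and $y$ had the same color, they are not adjacent, so $y$ is still rainbow. We are now in Case~1.
\medskip

{\bf Case 3: $c(x)=c(y)$, and some color appears twice on $N(z)-x$.} This color differs from $c(x)$, since $z$ does not have three neighbors of one color. As $d(z)\le3$, it is the color of every vertex in $N(z)-x$. So however we color $u$ and $v$, no 2-colored cycle passes through $x$. Color $u$ avoiding $c(y)$ and $c(u_r')$, and then color $v$ avoiding $c(y)$ and $c(u)$. The coloring is proper. No vertex has three neighbors of one color, since $c(u)\ne c(y)$, the vertex $y$ was rainbow, and $u$, $u_r'$, and $x$ are 2-vertices. A new 2-colored cycle would contain $v$ and two neighbors of $v$ of the same color, and so it would contain $x$. Hence the coloring is linear.
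\end{proof}

\begin{cor}[\cite{CY}]
Planar graphs with $g(G)\ge12$ and $\Delta(G)\ge3$ satisfy $\lcl(G)=\ceil{\frac{\Delta(G)}2}+1$.
\end{cor}

\end{document}
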